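\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\er}{\mathfrak e}
\newcommand{\dd}{\mathsf d}
\newcommand{\M}{\mathsf M}
\newcommand{\PP}{\mathsf P}

\title{\textbf{Scalar behavior and size of the transverse components at characteristic points for a vector-valued semilinear wave equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study characteristic blow-up points of the one-dimensional equation $\partial_t^2u=\partial_x^2u+|u|^{p-1}u$, when $u$ takes values in $\R^m$ or in any real Hilbert space. We prove that the solution splits into at least two solitons carried by one fixed direction, with alternate signs. This was known for one and two components. We then estimate the part of $u$ orthogonal to that direction. If $p\ge3$, it does not blow up at all: it tends to zero uniformly in the backward light cone. If $p<3$, we find its optimal growth rate, including a correction due to tunnelling between the solitons. These estimates are new for complex-valued solutions as well.
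\end{abstract}

{\bf MSC 2020 Classification}: 35B40, 35B44, 35L05, 35L51, 35L71

{\bf Keywords}: Semilinear wave system, characteristic points, multi-solitons, first order Toda system, local energy decay

\section{Introduction}

Let $X$ be a real Hilbert space and $p>1$. We are interested in blow-up for
\begin{equation}\label{equ}
\partial_t^2u=\partial_x^2u+f(u),\qquad f(u)=|u|^{p-1}u,\qquad (u,\partial_tu)(0)\in H^1_{loc}\times L^2_{loc}(\R;X).
\end{equation}
The real and complex equations correspond to $X=\R$ and $X=\R^2$. A solution is a continuous function satisfying the d'Alembert--Duhamel formula. If it is not global, its maximal influence domain is $\{0\le t<T(x)\}$ for a $1$-Lipschitz function $T$ (see \cite{Al}). We call $x_0$ \emph{non-characteristic} if, near $(x_0,T(x_0))$, this domain contains a cone $\{t<T(x_0)-\delta_0|x-x_0|\}$ with $\delta_0<1$. The other points are \emph{characteristic}, and $\mathcal S$ denotes their set.

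Throughout the paper,
\[
\al=\frac2{p-1},\qquad \kappa_0^{p-1}=\al(\al+1),\qquad \rho(y)=(1-y^2)^\al,\qquad A=\frac{2\cdot4^\al}{\int_{-1}^1\rho\,dy}.
\]
The similarity variables at $x_0$ are
\[
w(y,s)=(T(x_0)-t)^\al u(x,t),\qquad y=\frac{x-x_0}{T(x_0)-t},\qquad s=-\log(T(x_0)-t).
\]
They come with a norm, an energy and a family of solitons:
\begin{gather*}
\|q\|_{\mathcal H}^2=\int_{-1}^1\big(|q_1|^2+(1-y^2)|q_1'|^2+|q_2|^2\big)\rho\,dy,\qquad \kappa(d,y)=\kappa_0\frac{(1-d^2)^{\al/2}}{(1+dy)^\al},\\
E(q)=\int_{-1}^1\Big(\frac{|q_2|^2+(1-y^2)|q_1'|^2+\al(\al+1)|q_1|^2}2-\frac{|q_1|^{p+1}}{p+1}\Big)\rho\,dy.
\end{gather*}
For $k\ge2$, define $\bar\zeta_1(s),\dots,\bar\zeta_k(s)$ by
\begin{equation}\label{zbar}
\sum_{j=1}^k\bar\zeta_j=0,\qquad e^{-\al(\bar\zeta_{j+1}-\bar\zeta_j)}=\frac{j(k-j)}{2\al As}.
\end{equation}
This is the explicit solution of the first order Toda system used in \cite{CZ,AJZ}.

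For $X=\R$, blow-up was classified by Merle and Zaag \cite{MZ07,MZ12,MZ12b} and C\^ote and Zaag \cite{CZ}. There is one soliton at a non-characteristic point. At a characteristic point there are $k\ge2$ solitons with alternate signs, and every such $k$ occurs. We refer to \cite{Z} for a survey, and to \cite{HZ} for the blow-up rate without scaling invariance. Non-characteristic points were treated by Azaiez \cite{A} for $X=\mathbb C$, and by Azaiez and Zaag \cite{AZ} for $X=\R^m$. The only classification at characteristic points of a system that we know of is due to Azaiez, Jendrej and Zaag \cite{AJZ}. They proved that for $X=\mathbb C$ the profile is a rotation of the real one. Our first result removes the restriction on the target.

\begin{mainthm}[Scalar behavior for an arbitrary target]\label{th1}
Let $x_0\in\mathcal S$. There are an integer $k\ge2$, a unit vector $\omega\in X$, $\zeta_*\in\R$ and $\delta>0$ such that, with $d_j(s)=-\tanh(\bar\zeta_j(s)+\zeta_*)$,
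\[
\Big\|(w,\partial_sw)(s)-\Big(\omega\sum_{j=1}^k(-1)^{j+1}\kappa(d_j(s),\cdot),\,0\Big)\Big\|_{\mathcal H}=O(s^{-\delta}),
\]
and $E(w(s),\partial_sw(s))\to kE(\kappa_0,0)$ as $s\to\infty$.
\end{mainthm}

\begin{rk}
A homogeneous gradient nonlinearity is not enough for this conclusion. For the potential $|u_1|^{p+1}+|u_2|^{p+1}$ the system decouples, and one may pair two solutions of \cite{CZ} with the same vertex and different values of $k$.
\end{rk}

Theorem \ref{th1}, like the proof in \cite{AJZ}, only shows that the \emph{transverse part}
\[
u^\perp=u-(u\cdot\omega)\omega
\]
is smaller than $u$ by a power of $|\log(T(x_0)-t)|$, in a norm which degenerates on the light cone. Much more is true. We measure $u^\perp$ with no weight and no rescaling, by
\[
\mathcal M(s)=\sup\big\{|u^\perp(x,t)|\ :\ |x-x_0|<T(x_0)-t=e^{-s}\big\}.
\]
For comparison, the supremum of $|u|$ on the same set is at least $ce^{2s/(p-1)}$. When $p<3$, let $\mathbb J$ be the symmetric $k\times k$ matrix whose only nonzero entries are $\mathbb J_{j,j+1}=\mathbb J_{j+1,j}=(j(k-j))^{(3-p)/2}$. Let $\|\mathbb J\|$ be its largest eigenvalue, and set
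\begin{equation}\label{Lam}
\Lambda=\frac{3-p}{2(p-1)(p+3)}\Big(\frac{4A}{p-1}\Big)^{\frac{p-1}2}\|\mathbb J\|>0.
\end{equation}

\begin{mainthm}[Size of the transverse part]\label{th2}
In the setting of Theorem \ref{th1}, as $s\to\infty$,
\[
\log\mathcal M(s)\le
\begin{cases}
-s^{\delta}\quad\text{for some }\delta>0,&\text{if }p>3,\\[1mm]
-\big(\frac{k(k^2-1)}{18}+o(1)\big)(\log s)^2,&\text{if }p=3,\\[1mm]
\frac{3-p}{p-1}\,s+(\Lambda+o(1))\,s^{\frac{p-1}2},&\text{if }1<p<3.
\end{cases}
\]
In particular, if $p\ge3$, then $u^\perp$ is bounded in the backward light cone and tends to $0$ at its vertex.
\end{mainthm}

\begin{mainthm}[Optimality]\label{th3}
Let $1<p<3$, $\dim X\ge2$ and $k\ge2$. There is a solution of \eqref{equ} with a characteristic point carrying $k$ solitons, at which
\[
\log\mathcal M(s)=\tfrac{3-p}{p-1}\,s+(\Lambda+o(1))\,s^{\frac{p-1}2}.
\]
\end{mainthm}

\begin{rk}
Thus, when $\dim X\ge2$, the transverse part is bounded at all characteristic points of all solutions if and only if $p\ge3$. We do not prove that the two decay rates for $p\ge3$ are optimal, and we do not study the shape of the blow-up curve.
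\end{rk}

The proofs are carried out in hyperbolic coordinates, a classical tool (see for instance \cite{Do}). They turn \eqref{equ} into a damped Klein--Gordon system. The scalar damped equation was studied by Feireisl \cite{F} and by C\^ote, Martel and Yuan \cite{CMY}. The modified energy of Haraux and Jendoubi \cite{HJ} lets us derive the motion of the solitons without analyzing their unstable modes. The gradient structure of the resulting Toda system and the role of the discrete Laplacian are taken from \cite{AJZ}, which builds on \cite{JL}. We use one Lyapunov function in logarithmic time, which needs neither phases nor compactness of the unit sphere.

For Theorem \ref{th2}, the starting point is that all components of $u$ solve the same linear wave equation, whose potential has $k$ wells. The first eigenfunctions of the wells correspond to rotations of the solitons. Comparing $u^\perp$ with $u\cdot\omega$, we show that these modes cannot dominate $u^\perp$. For $p<3$ each well has a second eigenvalue, which is split by tunnelling as in multi-well spectral theory \cite{HS}. For $p\ge3$ it has none, and we prove local energy decay instead.

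The paper is divided as follows:\\
- In Section \ref{s2}, we decompose the solution into solitons.\\
- In Section \ref{s3}, we derive the equations for their centers and directions.\\
- In Section \ref{s4}, we solve these equations and prove Theorem \ref{th1}.\\
- In Sections \ref{s5} and \ref{s6}, we prove Theorems \ref{th2} and \ref{th3}.\\
Elementary estimates on sums of solitons are collected in Appendix \ref{app}. Earlier blow-up results are used only in Section \ref{s6}. The positive constants $C,c,\delta$ may depend on $u$ and change from line to line. We put $\theta=\min(1,p-1)$.

\section{Decomposition into solitons in hyperbolic variables}\label{s2}

Here $x_0$ is an arbitrary point. By translation and scaling, we take $x_0=0$ and $T(0)=1$, and we write $\mathcal C=\{0<t<1-|x|\}$. We first change variables, then bound the solution, and finally decompose it.

\subsection{A damped Klein--Gordon system}

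Define $(\xi,\sg)\in\R^2$ by
\[
a=1-t+x=e^{\xi-\sg},\qquad b=1-t-x=e^{-\xi-\sg}.
\]
Then $y=\tanh\xi$, the time slices are the curves $\Sigma_s=\{\sg=s+\log\cosh\xi\}$, and $\mathcal C$ becomes $\Omega=\{\sg>\log\cosh\xi\}$.

In $\mathcal C$, the free wave with the data of $u$ is $u_L=\phi_+(a)+\phi_-(b)$, with $\phi_\pm\in H^1(0,2)$. We extend $\phi_\pm$ to $H^1_{loc}([0,\infty))$ so that $\phi_\pm=-\phi_\mp(0)$ on $[3,\infty)$, and we set $u=u_L$ outside $\Omega$. Put
\[
U=e^{-\al\sg}u,\qquad V=1_\Omega|U|^{p-1},\qquad \mathcal P(\xi,\sg)=\{(\xi',\sg'):|\xi'-\xi|<\sg-\sg'\}.
\]
Since $dx\,dt=e^{-2\sg}d\xi\,d\sg$, Duhamel's formula reads, on all of $\R^2$,
\begin{equation}\label{duh}
u(\xi,\sg)=u_L(\xi,\sg)+\frac12\iint_{\mathcal P(\xi,\sg)}Vu .
\end{equation}
The function $u_L$ is bounded, and $|u_L|\le C\min(a,b)^{1/2}$ where $\max(a,b)\ge3$. Its derivatives are $(\partial_\sg-\partial_\xi)u_L=-2a\phi_+'(a)$ and $(\partial_\sg+\partial_\xi)u_L=-2b\phi_-'(b)$. Moreover, $\overline\Omega\cap\{\sg\le\sg_1\}$ is compact for every $\sg_1$. It follows that $(U,U_\sg)\in C(\R;H^1\times L^2)$ and
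\begin{equation}\label{kg}
U_{\sg\sg}+2\al U_\sg-U_{\xi\xi}+\al^2U=f(U)+g,\qquad g=-1_{\Omega^c}f(U),
\end{equation}
where, for $\sg\ge0$,
\begin{equation}\label{g}
\|g\|\le Ce^{-(2+\al)\sg},\qquad \|1_{\Omega^c}U\|_{L^2\cap L^\infty}\le Ce^{-\al\sg}.
\end{equation}
Here $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(d\xi)$. The pairing of an $X$-valued function with a scalar one belongs to $X$. The inner products of $H^{\pm1}$ are defined using $\al^2-\partial_\xi^2$. We introduce
\[
S(z)=\frac12\|z\|_{H^1}^2-\frac1{p+1}\int|z|^{p+1},\qquad \mathcal E=\frac12\|U_\sg\|^2+S(U),\qquad Q=\kappa_0\cosh^{-\al}\xi .
\]
We have $S'(Q)=0$ and $Q\sim c_Qe^{-\al|\xi|}$, with $c_Q=2^\al\kappa_0$.

\subsection{Boundedness and dissipation}

The next bound is in the spirit of Cazenave \cite{Ca}.

\begin{lemma}[Boundedness]
The pair $(U,U_\sg)$ is bounded in $H^1\times L^2$ for $\sg\ge0$.
\end{lemma}
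\begin{proof}
We have
\begin{equation}\label{dE}
\mathcal E'=-2\al\|U_\sg\|^2+\la g,U_\sg\ra\le-\al\|U_\sg\|^2+C\|g\|^2,
\end{equation}
so $\mathcal E\le C$. Let $M=\frac12\|U\|^2$ and $\mathcal N=\|U_\sg\|^2+\|U\|^2_{H^1}+\int|U|^{p+1}$. Since $2<\frac{p+3}2<p+1$,
\begin{equation}\label{vir}
M''+2\al M'=\|U_\sg\|^2-\|U\|_{H^1}^2+\int|U|^{p+1}+\la g,U\ra\ge c\mathcal N-\tfrac{p+3}2\mathcal E-C\ge c\mathcal N-C.
\end{equation}
Test this against a cutoff $\chi$ equal to $1$ on $[\sg,\sg+1]$, supported in $[\sg-1,\sg+2]$, with $|\chi'|+|\chi''|\le C\chi^{2/(p+1)}$. The sections of $\Omega$ have length $O(\sg)$, so Young's inequality and \eqref{g} give, for $\sg\ge1$,
\[
c\int\chi\mathcal N\le C+C\int\chi^{\frac2{p+1}}M\le C\sg+\frac c2\int\chi\mathcal N .
\]
Hence $\int_\sg^{\sg+1}\mathcal N\le C\sg$.

Now let $Y=M'-C_1\mathcal E$ with $C_1$ large. Then $|Y|\le C\mathcal N$, and \eqref{dE}, \eqref{vir} give $Y'\ge c\mathcal N-C\ge c'|Y|-C$. Thus $Y$ is bounded below. It is also bounded above, since otherwise it would grow exponentially, contradicting the previous bound. Integrating, we get $\int_\sg^{\sg+2}\mathcal N\le C$. By the two-dimensional Sobolev inequality for $|U|$, the function $f(U)$ is bounded in $L^2(\R\times[\sg,\sg+2])$. We conclude by the linear energy inequality, started at a time in $[\sg,\sg+1]$ where $\mathcal N\le C$.
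\end{proof}

For a small fixed $c_2>0$, set
\[
D^2=\|U_\sg\|^2+\|S'(U)\|^2_{H^{-1}}+e^{-2\sg},\qquad \mathcal L=\mathcal E+c_2\la S'(U),U_\sg\ra_{H^{-1}}+e^{-2\sg}.
\]
We have $U_{\sg\sg}=-2\al U_\sg-S'(U)+g$ and $\partial_\sg S'(U)=(\al^2-\partial_\xi^2)U_\sg-f'(U)U_\sg$, where $f'(U)$ is bounded. Therefore
\[
\tfrac d{d\sg}\la S'(U),U_\sg\ra_{H^{-1}}\le-\tfrac12\|S'(U)\|_{H^{-1}}^2+C\|U_\sg\|^2+C\|g\|^2 .
\]
In the derivative of $D^2$, the two terms $\pm2\la S'(U),U_\sg\ra$ cancel, as in the energy identity. So, for large $\sg$,
\begin{equation}\label{diss}
\mathcal L'\le-cD^2,\qquad |(D^2)'|\le CD^2,\qquad\text{hence}\qquad D(\sg)^2\le C\int_\sg^\infty D^2\longrightarrow0 .
\end{equation}

\subsection{Decomposition and modulation}

Given centers $\zeta_1<\dots<\zeta_k$ and unit vectors $\omega_j$, we write
\[
Q_j=Q(\cdot-\zeta_j),\qquad K=\sum_j\omega_jQ_j,\qquad J_j=e^{-\al(\zeta_{j+1}-\zeta_j)},\qquad J=\sum_{j=1}^{k-1}J_j,
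\]
with $J_0=J_k=0$. We denote by $\Pi_j$ the orthogonal projection of $X$ onto $\omega_j^\perp$.

\begin{proposition}[Decomposition into solitons]\label{dec}
There are $k\ge0$ and $C^1$ functions $\zeta_j(\sg)$, $\omega_j(\sg)$ such that $U=K+\ve$, where $\|\ve\|_{H^1}+J\to0$ and, for large $\sg$,
\begin{equation}\label{orth}
\la\ve,\omega_jQ_j'\ra=0,\qquad \Pi_j\la\ve,Q_j\ra=0,\qquad |\zeta_j'|+|\omega_j'|\le CD .
\end{equation}
\end{proposition}
\begin{proof}
Let $(z_n)$ be bounded in $H^1$, with $S'(z_n)\to0$ in $H^{-1}$. Replacing $z_n$ by $(\al^2-\partial_\xi^2)^{-1}f(z_n)$, which changes it by $o(1)$ in $H^1$, we may assume that $S'(z_n)\to0$ in $L^2$. If $\|z_n\|_{L^\infty}\to0$, pairing $S'(z_n)$ with $z_n$ shows that $z_n\to0$ in $H^1$.

Otherwise, along a subsequence, $\max|z_n|=|z_n(\xi_n)|\ge c$. The quantities
\[
|z_n'|^2-\al^2|z_n|^2+\tfrac2{p+1}|z_n|^{p+1}\qquad\text{and}\qquad z_n\wedge z_n'
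\]
vanish at infinity, and their derivatives $-2z_n'\cdot S'(z_n)$ and $-z_n\wedge S'(z_n)$ tend to $0$ in $L^1$. So they tend to $0$ uniformly. As $z_n\cdot z_n'=0$ at $\xi_n$, we get $z_n'(\xi_n)\to0$ and $|z_n(\xi_n)|\to\kappa_0$. Put $e_n=z_n(\xi_n)/|z_n(\xi_n)|$ and $\tilde z_n=z_n-e_nQ(\cdot-\xi_n)$. By Gronwall's lemma, $\tilde z_n(\cdot+\xi_n)\to0$ in $C^1_{loc}$. Consequently $S'(\tilde z_n)\to0$ in $L^2$, and $\|\tilde z_n\|_{H^1}^2=\|z_n\|_{H^1}^2-\|Q\|_{H^1}^2+o(1)$.

We iterate. After a finite number $k$ of steps, $z_n$ is within $o(1)$ of a sum of $k$ solitons with diverging mutual distances, and $S(z_n)\to kS(Q)$. By \eqref{diss}, this applies to $U(\sg_n)$ whenever $\sg_n\to\infty$. Since $\mathcal L$ converges and $S(Q)>0$, the integer $k$ does not depend on the sequence.

Thus $U(\sg)$ approaches the set of well separated sums of $k$ solitons. Two such sums are close only if their parameters are close. The differential of the orthogonality conditions with respect to the parameters is, up to $o(1)$, block diagonal with blocks $\|Q'\|^2$ and $-\|Q\|^2\mathrm{Id}$. The implicit function theorem gives locally unique parameters, which are $C^1$ functions of $U\in L^2$ with bounded differential. This proves \eqref{orth}.
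\end{proof}

\section{Projection of the equation on the neutral directions}\label{s3}

We first estimate $\ve$, $J$ and $D$, and then refine the bounds on $\zeta_j'$ and $\omega_j'$. Let
\[
P_1=\max_jQ_j,\qquad P_2=\sum_jQ_j-P_1,\qquad I_j=\{P_1=Q_j\},\qquad \er=J^{1+\delta}+D^2 .
\]
The operator $L_j=S''(\omega_jQ_j)$ is a translate of $L_+=-\partial_\xi^2+\al^2-pQ^{p-1}$ in the direction $\omega_j$, and of $L_-=-\partial_\xi^2+\al^2-Q^{p-1}$ on $\omega_j^\perp$. The kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$. We shall use the identity
\begin{gather}
S'(U)=L_j\ve-\sum_{l\ne j}f'(\omega_jQ_j)\omega_lQ_l+\mathcal R_j,\label{id}\\
\text{where}\quad\mathcal R_j=\sum_lf(\omega_lQ_l)+f'(\omega_jQ_j)(U-\omega_jQ_j)-f(U).\nonumber
\end{gather}

\subsection{Size of the remainder}

\begin{lemma}[Static estimates]\label{stat}
For large $\sg$,
\begin{align}
\|\ve\|_{H^1}&\le C\big(D+\|P_1^{p-1}P_2\|\big)\le C\er^{1/2},\label{eps}\\
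\la S'(U),\omega_jQ_j'\ra&=2\al^2c_Q^2\,\omega_j\cdot(J_j\omega_{j+1}-J_{j-1}\omega_{j-1})+O(\er),\label{p1}\\
\Pi_j\la S'(U),Q_j\ra&=-2\al c_Q^2\,\Pi_j(J_j\omega_{j+1}+J_{j-1}\omega_{j-1})+O(\er).\label{p2}
\end{align}
Moreover, $J\le CD$ and $|\mathcal L-kS(Q)|\le C(J+D^2)$.
\end{lemma}
\begin{proof}
We have $|S'(K)|\le CP_1^{p-1}P_2$, and $S'(U)=S'(K)+S''(K)\ve+O(\|\ve\|_{H^1}^{1+\theta})$ in $H^{-1}$. Lemmas \ref{A2}(i) and \ref{A1}(i) give \eqref{eps}. Pairing \eqref{id} with the kernel of $L_j$ and using Lemma \ref{A1}(ii), (iii), we obtain \eqref{p1} and \eqref{p2}. These two identities control both components of $J_j\omega_{j+1}$, so $J_j\le C(J_{j-1}+D+\er)$. By induction, $J\le CD$. Finally,
\[
S(K)-kS(Q)=\frac12\sum_{j\ne l}\omega_j\cdot\omega_l\int Q_j^pQ_l-\frac1{p+1}\int\Big(|K|^{p+1}-\sum_jQ_j^{p+1}\Big)=O\Big(\int P_1^pP_2\Big)=O(J),
\]
and $S(U)-S(K)=\la S'(K),\ve\ra+O(\|\ve\|_{H^1}^2)=O(\er)$.
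\end{proof}

The function $\mathcal L_0=\mathcal L-kS(Q)$ decreases to $0$, and $c\int_\sg^\infty D^2\le\mathcal L_0$ by \eqref{diss}.

If $k\le1$, then $J=0$ and $\mathcal L_0'\le-c\mathcal L_0$. So $D$ and $\|\ve\|_{H^1}$ decay exponentially, and the parameters converge.

If $k\ge2$, then $\mathcal L_0\le CD$, so $\mathcal L_0'\le-c\mathcal L_0^2$ and $\mathcal L_0\le C/\sg$. In particular $\int_\sg^{2\sg}D\le C$. Since $|J'|\le CDJ$, it follows that $\sg J(\sg)^2\le C\int_\sg^{2\sg}J^2\le C/\sg$. In all cases, we have proved that for $\sg'\ge\sg$ large,
\begin{equation}\label{rates}
J+D^2+\|\ve\|_{H^1}^2+\int_\sg^\infty D^2\le\frac C\sg,\qquad \int_\sg^\infty\er\le\frac C{\sg^\delta},\qquad \int_\sg^{\sg'}D\le C+C\log\frac{\sg'}\sg .
\end{equation}

\subsection{Equations for the centers and the directions}

\begin{proposition}[A vector-valued Toda system]\label{mod}
Let $k\ge2$ and $B=c_Q^2/\|Q\|^2$. After modifying $\zeta_j$ and the unit vectors $\omega_j$ by $O(D)$, we have
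\begin{align*}
\zeta_j'&=A\,\omega_j\cdot(J_j\omega_{j+1}-J_{j-1}\omega_{j-1})+O(\er),\\
\omega_j'&=B\,\Pi_j(J_j\omega_{j+1}+J_{j-1}\omega_{j-1})+O(\er).
\end{align*}
\end{proposition}
\begin{proof}
Let $m_j=\la U_\sg,\omega_jQ_j'\ra$ and $\mathbf m_j=\Pi_j\la U_\sg,Q_j\ra$, which are $O(D)$. Differentiate the orthogonality conditions. Since $D\|\ve\|+D\int P_1P_2\le C\er$, we get
\[
m_j=-\|Q'\|^2\zeta_j'+O(\er),\qquad \mathbf m_j=\|Q\|^2\omega_j'+O(\er).
\]
On the other hand, \eqref{kg} gives
\[
m_j'+2\al m_j=-\la S'(U),\omega_jQ_j'\ra+O(D^2),\qquad \mathbf m_j'+2\al\mathbf m_j=-\Pi_j\la S'(U),Q_j\ra+O(D^2).
\]
Replace $\zeta_j$ by $\zeta_j-m_j/(2\al\|Q'\|^2)$, and $\omega_j$ by the normalization of $\omega_j+\mathbf m_j/(2\al\|Q\|^2)$. This changes the main terms of \eqref{p1} and \eqref{p2} by $O(JD)=O(\er)$. The equations follow, because $\|Q'\|^2=\frac\al2\kappa_0^2\int\rho$, so that $\al c_Q^2/\|Q'\|^2=A$.
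\end{proof}

\section{Asymptotically scalar behavior at characteristic points}\label{s4}

In this section we prove Theorem \ref{th1}, in three steps:\\
- we find the asymptotics of the Toda system;\\
- we show that $k\ge2$ at a characteristic point;\\
- we return to the similarity variables.

\subsection{Asymptotics of the parameters}

\begin{proposition}\label{toda}
If $k\ge2$, there are $\zeta_*\in\R$ and a unit vector $\omega$ such that
\[
\zeta_j(\sg)=\bar\zeta_j(\sg)+\zeta_*+O(\sg^{-\delta}),\qquad \omega_j(\sg)=(-1)^{j+1}\omega+O(\sg^{-\delta}).
\]
\end{proposition}
\begin{proof}
By \eqref{rates}, we may use the modified parameters of Proposition \ref{mod}. Set
\[
\nu_j=(-1)^{j+1}\omega_j,\quad \gamma_j=\nu_j\cdot\nu_{j+1},\quad h_j=\al A\sg J_j,\quad \bar h_j=\tfrac{j(k-j)}2,\quad z_j=\gamma_jh_j-\bar h_j,
\]
and $G_j=\Pi_j(h_j\nu_{j+1}+h_{j-1}\nu_{j-1})$. The $h_j$ are bounded, by \eqref{rates}. Let $\Delta$ be the tridiagonal matrix of size $k-1$ with entries $-1,2,-1$. It is positive definite, and $\Delta\bar h=(1,\dots,1)$. In the time $\tau=\log\sg$, the system becomes
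\[
\partial_\tau\log h_j=-(\Delta z)_j+O(\tilde\er),\qquad \partial_\tau\nu_j=-\tfrac B{\al A}G_j+O(\tilde\er),\qquad \int_\tau^\infty\tilde\er\le Ce^{-\delta\tau},
\]
where $\tilde\er=\sg\er$. The function $\Phi=\sum_{j<k}(\gamma_jh_j-\bar h_j\log h_j)$ is bounded below, and
\[
\partial_\tau\Phi=-z\cdot\Delta z-\tfrac B{\al A}\sum_j|G_j|^2+O(\tilde\er).
\]
Since $|G_j|\ge h_j(1-\gamma_j^2)^{1/2}-h_{j-1}(1-\gamma_{j-1}^2)^{1/2}$ and $h_0=0$, an induction yields
\[
\partial_\tau\Phi\le-c\,\mathcal G^2+C\tilde\er,\qquad \mathcal G^2:=\sum_{j<k}\big(z_j^2+h_j^2(1-\gamma_j^2)\big)=\sum_{j<k}|h_j\nu_{j+1}-\bar h_j\nu_j|^2 .
\]
Thus $\mathcal G$ is square integrable. It is also uniformly continuous, so it tends to $0$. In other words, $h_j\to\bar h_j$ and $\nu_{j+1}-\nu_j\to0$. As $\gamma_j\le1$, we deduce that for large $\tau$
\[
\Phi-\Phi(\infty)\le\sum_j\big(h_j-\bar h_j-\bar h_j\log(h_j/\bar h_j)\big)\le C\mathcal G^2 .
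\]
Hence $\Psi=\Phi-\Phi(\infty)+C\int_\tau^\infty\tilde\er$ decreases to $0$ and satisfies $\partial_\tau\Psi\le-c\,\mathcal G^2\le-c'\Psi+Ce^{-\delta\tau}$. It follows that $\int_\tau^\infty\mathcal G^2$, and then $\int_\tau^\infty\mathcal G$, decay exponentially. Since $|\partial_\tau\log h_j|+|\partial_\tau\nu_j|\le C(\mathcal G+\tilde\er)$, both $h_j$ and $\nu_j$ converge at a rate $\sg^{-\delta}$. So does $\sum_j\zeta_j$, whose derivative is $O(\er)$. We conclude by \eqref{zbar}.
\end{proof}

\subsection{Spatial decay and the number of solitons}

We return to the parameters of Proposition \ref{dec}, extended by constants for small $\sg$. Let $\dd(\xi,\sg)=\min_j|\xi-\zeta_j(\sg)|$. By \eqref{orth} and \eqref{rates}, $|\zeta_j|\le C\log(2+\sg)$.

\begin{lemma}[Spatial decay]\label{space}
Let $k\ge1$ and $0<\beta<\al$. Then $|U|\le C_\beta e^{-\beta\dd}$ in $\Omega$. In particular,
\begin{equation}\label{Vdec}
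V\le Ce^{-\dd}\le C(2+\sg)^Ce^{-|\xi|}\qquad(\sg\ge0).
\end{equation}
Moreover, $u$ is bounded in $\mathcal C\cap\{t\le t_1\}$ for each $t_1<1$. If $k=1$, then $|u|\le C(1-t)^{-\al}$ in $\mathcal C$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $(1+\eta)\beta<\al$. As $\zeta_j'\to0$, we have $\dd\le(1+\eta)\sg+C$ in $\Omega$, and
\[
\dd(\xi,\sg)\le\dd(\xi',\sg')+(1+\eta)(\sg-\sg')+C\qquad\text{for }(\xi',\sg')\in\mathcal P(\xi,\sg).
\]
By \eqref{duh}, $|U|\le Ce^{-\al\sg}+\frac12\iint_{\mathcal P}e^{-\al(\sg-\sg')}V|U|$. Taking suprema over the bounded set $\Omega\cap\{\sg\le\sg_1\}$, we find
\[
\sup e^{\beta\dd}|U|\le C+C\sup e^{\beta\dd}V|U|,
\]
with $C$ independent of $\sg_1$. By Proposition \ref{dec}, $CV\le\frac12$ outside a subset of $\Omega$ on which $\dd$ is bounded. This proves the first claim, and $\beta=\al/2$ gives \eqref{Vdec}.

Now take $p\beta>\al$. The past of a point of $\Sigma_s$ lies in $\{\sg<s+|\xi|\}$. So, on $\Sigma_s$ and below it,
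\[
|u|\le C+C\iint_{0<\sg<s+|\xi|}e^{\al\sg-p\beta\dd}\,d\xi\,d\sg<\infty .
\]
If $k=1$, then $\dd\ge|\xi|-C$, and the right-hand side is at most $Ce^{\al s}$.
\end{proof}

\begin{proposition}\label{k2}
We always have $k\ge1$. If $x_0\in\mathcal S$, then $k\ge2$.
\end{proposition}
\begin{proof}
If $k=0$, then $\|V\|_{L^1}\le C(1+\sg)e^{-c\sg}$. By \eqref{duh} and Gronwall's lemma, $u$ is bounded in $\mathcal C$. Let $\mathcal C'=\{0<t<1+\eta-|x|\}$, and regard Duhamel's formula as a fixed point equation for the values of $u$ on $\mathcal C'\setminus\mathcal C$. This set has area $O(\eta)$. For small $\eta$ we thus have a contraction in a ball of $L^\infty$, and we get a continuous solution in $\mathcal C'$. This contradicts $T(0)=1$.

If $k=1$, we argue in the same way with $\mathcal C'=\{t>0,\ |x|<(1+\eta)(1-t)\}$ and the norm $\|u\|_*=\sup(1-t)^\al|u|$. Recall that $p\al=\al+2$. By Lemma \ref{space}, the free wave and the integral over $\mathcal C$ contribute at most $C(1-t)^{-\al}$. The integral over $\mathcal C'\setminus\mathcal C$ is at most
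\[
C\eta\|u\|_*^p\int_0^t(1-t')^{-\al-1}dt'\le C\eta\|u\|_*^p(1-t)^{-\al},
\]
and differences are estimated likewise. So $u$ extends to $\mathcal C'$ for small $\eta$, and $x_0\notin\mathcal S$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{s43}

By Proposition \ref{k2}, $k\ge2$, and this is all that we use below. We have $(w,\partial_sw)=\cosh^\al\xi\,(U,U_\sg)|_{\Sigma_s}$ and $\kappa(-\tanh\zeta,y)=\cosh^\al\xi\,Q(\xi-\zeta)$. If $q=\cosh^\al\xi\,(z_1,z_2)$ with $z_1\in H^1$, an integration by parts gives
\begin{equation}\label{norms}
\|q\|_{\mathcal H}^2\le C\big(\|z_1\|_{H^1}^2+\|z_2/\cosh\|^2\big),\qquad E(q)=S(z_1)+\tfrac12\|z_2/\cosh\|^2 .
\end{equation}
Fix $s$ large, and let $z=U-\omega\sum_j(-1)^{j+1}Q(\cdot-\bar\zeta_j(s)-\zeta_*)$. Let $h=z_{\sg\sg}+2\al z_\sg-z_{\xi\xi}+\al^2z$. The energy identity in $\Omega_s=\{s\le\sg\le s+\log\cosh\xi\}$, together with $2h\cdot z_\sg-4\al|z_\sg|^2\le C|h|^2$, yields
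\[
\int_{\Sigma_s}\Big(\frac{|z_\sg|^2}{\cosh^2\xi}+|z_\xi+\tanh\xi\,z_\sg|^2+\al^2|z|^2\Big)d\xi\le\|(z,z_\sg)(s)\|_{H^1\times L^2}^2+C\iint_{\Omega_s}|h|^2 .
\]
By \eqref{rates} and Proposition \ref{toda}, the first term on the right is $O(s^{-\delta})$, and $\|h\|\le Cs^{-\delta}$ for $s\le\sg\le s+\log^2s$. In the rest of $\Omega_s$, we have $|\xi|\ge\sg-s\ge\log^2s$, and $|h|\le\sg^Ce^{-c|\xi|}$ by Lemma \ref{space}. So the right-hand side is $O(s^{-\delta})$. Since $z_\xi+\tanh\xi\,z_\sg$ is the derivative of $z$ along $\Sigma_s$, both conclusions follow from \eqref{norms}. \qed

\section{Size of the transverse part}\label{s5}

This section contains the proof of Theorem \ref{th2}. By \eqref{duh}, both $u\cdot\omega$ and $u^\perp$ solve
\begin{equation}\label{lin}
v_{\sg\sg}=v_{\xi\xi}+Vv .
\end{equation}
We first establish an alternative for solutions of \eqref{lin}. We then rule out the rotation modes, and finally treat the cases $p<3$ and $p\ge3$.

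We write $[v]=\|v\|_{H^1}+\|v_\sg\|$, $V_j=Q_j^{p-1}$ and $V_*=P_1^{p-1}$. Since $|U|=P_1+O(\sg^{-1/2})$, \eqref{Vdec} implies
\begin{equation}\label{Vapp}
\|V-V_*\|_{L^\infty}\le C\sg^{-\theta/2},\qquad \Big\|V-\sum_jV_j\Big\|_{L^1}\le C\sg^{-\delta}.
\end{equation}
In expansions of $V$, the factor $1_\Omega$ only produces exponentially small errors, which we do not mention again.

\subsection{An alternative for the linear equation}\label{s51}

The P\"oschl--Teller operator $-\partial_\xi^2-Q^{p-1}$ has essential spectrum $[0,\infty)$ and simple eigenvalues $-\lambda_i^2$, where $\lambda_i=\al-i$ and $0\le i<\al$. Its first normalized eigenfunctions are $\psi^0=Q/\|Q\|$ and, if $p<3$, a multiple $\psi^1$ of $Q\sinh\xi$. We write $\psi^i\sim c_ie^{-\lambda_i\xi}$ at $+\infty$, and $\psi_j^i=\psi^i(\cdot-\zeta_j)$.

Fix $m\in\{0,1\}$ with $m<\al$. Put $\lambda=\lambda_m$, $\psi_j=\psi_j^m$ and $\mu=D+\sg^{-\frac\lambda{2\al}-\delta}$. For $m=0$ we have $\mu\le C\sg^{-1/2}$ and $\mu\in L^2(d\sg)$. For $m=1$ and $\delta$ small, $\mu$ is comparable to $\sg^{-\frac\lambda{2\al}-\delta}$. For $i,i'\le m$ and $l\ne j$, we claim that
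\begin{equation}\label{quasi}
\|(V-V_j)\psi_j^i\|+|\la\psi^i_j,\psi_l^{i'}\ra|+|\la\partial_\xi\psi^i_j,\psi_l^{i'}\ra|\le C\mu .
\end{equation}
Indeed, $|\psi_j^i|+|\partial_\xi\psi_j^i|\le CQ_j^{\lambda/\al}$, so the overlaps are $O(\sg^{-\lambda/\al}\log\sg)$. On $I_j$ we have $|V-V_j|\le CP_1^{\theta-1}(P_2+|\ve|)$, and $\theta-1+\lambda/\al>0$. Off $I_j$ we have $|(V-V_j)\psi_j^i|\le CP_1^{1/\al}P_2^{\lambda/\al}$, by \eqref{Vdec}. Lemma \ref{A1}(i) and \eqref{eps} now give \eqref{quasi}.

Let $v\not\equiv0$ be a finite energy solution of \eqref{lin} on $[\sg_0,\infty)$, with $\sg_0$ large. Define
\[
n_j^{i,\pm}=\la v_\sg\pm\lambda_iv,\psi_j^i\ra,\qquad \PP z=\sum_{i\le m}\sum_j\la z,\psi^i_j\ra\psi^i_j,\qquad r_1=v-\PP v,\qquad r_2=v_\sg-\PP v_\sg .
\]
Then
\begin{equation}\label{dn}
(n_j^{i,\pm})'=\pm\lambda_in_j^{i,\pm}+\la v,(V-V_j)\psi_j^i\ra-\zeta_j'\la v_\sg\pm\lambda_iv,\partial_\xi\psi_j^i\ra=\pm\lambda_in_j^{i,\pm}+O(\mu[v]).
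\end{equation}
By \eqref{quasi}, the operators $\PP^2-\PP$, $\partial_\sg\PP$ and the commutator of $\PP$ with $\partial_\xi^2+V$ are $O(\mu)$. With $H=-\partial_\xi^2-V_*+2\al^2\PP$, we therefore have
\[
r_1'=r_2+O_{H^1}(\mu[v]),\qquad r_2'=-Hr_1+(V-V_*)r_1+O_{L^2}(\mu[v]).
\]
For $0<\gamma<\lambda$, let
\[
Y^2=\|r_2-\gamma r_1\|^2+\la(H+\gamma^2)r_1,r_1\ra+\sum_{i\le m}|n^{i,-}|^2,\qquad \tilde Y=\|r_1\|_{H^1}+\|r_2\|+\sum_{i\le m}|n^{i,-}| .
\]
Differentiating, and using that $\partial_\sg H=O(D)$, we get
\begin{equation}\label{dY}
(Y^2)'\le2\gamma Y^2-4\gamma\|r_2-\gamma r_1\|^2+C\sg^{-\theta/2}\tilde Y^2+C\mu[v]\tilde Y,
\end{equation}
uniformly in $\gamma$.

Now fix $\gamma\in((\lambda-1)_+,\lambda)$. By Lemma \ref{A2}(ii), $Y$ is comparable to $\tilde Y$. Let $n=n^{m,+}$ and $N=|n|$. When $m=1$, we only consider solutions which satisfy case $(\mathrm A_0)$ of the next lemma, so that $|n^{0,+}|\le C\sg^{-1/2}[v]$. For both values of $m$, $[v]$ is then comparable to $N+Y$. The following lemma is a variant of the ODE lemma of Merle and Zaag \cite{MZ98}. Its constants, except $C_v$, do not depend on $v$ or $\sg_0$.

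\begin{lemma}[Alternative]\label{alt}
There is $\gamma_1<\lambda$ such that one of the following holds.

$(\mathrm A_m)$ $N\le Y$ on $[\sg_0,\infty)$. Then $[v]\le C_ve^{\gamma_1\sg}$, and $N\le C\sg^{-1/2}Y$ if $m=0$.

$(\mathrm B_m)$ $N>Y$ at some time. Then this remains true at all later times, where $\varrho=Y/N$ satisfies $\varrho'\le-c\varrho+C\mu$, and
\begin{equation}\label{ode}
n_j'=\lambda n_j+\sum_lM_{jl}n_l+O\big((\varrho^2+\mu^2)N\big),\qquad M_{jl}=\frac1{2\lambda}\int(V-V_j)\psi_j\psi_l .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{dn} and \eqref{dY}, $|N'-\lambda N|\le C\mu(N+Y)$ and $Y'\le(\gamma+o(1))Y+C\mu N$. So $N/Y$ increases whenever it equals $1$. This gives the alternative, the bound on $[v]$ and the inequality for $\varrho$. In case $(\mathrm A_0)$, we integrate $(N/Y)'\ge cN/Y-C\sg^{-1/2}$ backwards from infinity. In case $(\mathrm B_m)$, both $2\lambda v$ and $v_\sg+\lambda v$ equal $\sum_ln_l\psi_l+O((\varrho+\mu)N)$ in $L^2$. We insert this in \eqref{dn}, and use \eqref{quasi} and $\la\psi_j,\partial_\xi\psi_j\ra=0$.
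\end{proof}

For $l\neq j$ we have $|\psi_j\psi_l|\le Ce^{-\lambda|\zeta_j-\zeta_l|}$. By \eqref{Vapp}, we may replace $V-V_j$ by $\sum_{i\ne j}V_i$ in $M_{jl}$, with an error $O(\sg^{-\lambda/\al-\delta})$. The terms with $i\ne l$ are of that size too. Lemma \ref{A1}(ii) then gives
\begin{equation}\label{off}
M_{jl}=(-1)^mc_m^2\,J_{\min(j,l)}^{\lambda/\al}\,1_{|j-l|=1}+O(\sg^{-\lambda/\al-\delta})\qquad(l\ne j).
\end{equation}

\subsection{The rotation modes do not dominate}

\begin{proposition}\label{rot}
If $u^\perp\not\equiv0$, it satisfies $(\mathrm A_0)$.
\end{proposition}
\begin{proof}
Take $m=0$. By Proposition \ref{toda}, the solution $u\cdot\omega$ satisfies $(\mathrm B_0)$, with coordinates
\[
\hat n_j=(-1)^{j+1}2\al\|Q\|e^{\al\sg}\big(1+O(\sg^{-\delta})\big).
\]
Suppose that $u^\perp$ satisfies $(\mathrm B_0)$ as well, with coordinates $n_j$. Let $\vartheta_j=n_j/\hat n_j$. Then $\vartheta\ne0$ for large $\sg$, and $\vartheta\to0$ by Proposition \ref{toda}. As $\mu\in L^2$, we have $\varrho\in L^2$ for both solutions. In the quotient, the coefficients $M_{jj}$ of \eqref{ode} cancel. Using \eqref{off}, we find
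\begin{align*}
\vartheta_j'&=\sum_{l\ne j}M_{jl}\frac{\hat n_l}{\hat n_j}(\vartheta_l-\vartheta_j)+O(\iota|\vartheta|)\\
&=c_0^2\big(J_j(\vartheta_j-\vartheta_{j+1})+J_{j-1}(\vartheta_j-\vartheta_{j-1})\big)+O(\iota|\vartheta|),
\end{align*}
for some integrable function $\iota(\sg)$. Hence
\[
\tfrac12(|\vartheta|^2)'\ge c_0^2\sum_jJ_j|\vartheta_{j+1}-\vartheta_j|^2-C\iota|\vartheta|^2\ge-C\iota|\vartheta|^2 .
\]
So $\vartheta$ cannot tend to $0$, a contradiction.
\end{proof}

\subsection{The case $p<3$}

Take $m=1$, so that $\lambda=\frac{3-p}{p-1}$ and $\lambda/\al=1-1/\al=\frac{3-p}2$. We first show that
\begin{equation}\label{diag}
|M_{jj}|\le C\big(D+\sg^{-\lambda/\al-\delta}\big).
\end{equation}
Since $p-1<2$, for all $r\in X$ we have
\[
|\omega_jQ_j+r|^{p-1}=V_j+(p-1)Q_j^{p-2}\omega_j\cdot r+O(Q_j^{p-3}|r|^2).
\]
The function $Q^{p-3}(\psi^1)^2$ is a multiple of $\tanh^2\xi$. So it is bounded, and $Q^{p-2}(\psi^1)^2$ is a combination of $Q$ and $Q^p$. As $L_+Q=-(p-1)Q^p$ and $L_+(\xi Q')=2Q^p-2\al^2Q$, we can write $(p-1)Q^{p-2}(\psi^1)^2=L_+Z$, where $Z$ is a combination of $Q$ and $\xi Q'$. Let $Z_j=\omega_jZ(\cdot-\zeta_j)$. Using the expansion on $I_j$ and \eqref{Vdec} elsewhere, we get
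\[
2\lambda M_{jj}=\la\ve,L_jZ_j\ra+O\Big(\int P_1P_2+|\ve|^2+P_1^{1/\al}P_2^{2\lambda/\al}\Big)=\la L_j\ve,Z_j\ra+O(\sg^{-\lambda/\al-\delta}).
\]
Now pair \eqref{id} with $Z_j$. The left-hand side gives $O(D)$ and the sum gives $O(J)$. We have $|Z_j|\le CQ_j\log\sg$ on $\{|\xi-\zeta_j|\le C\log\sg\}$, and the integral of $|Z_j|$ outside this set is $O(1/\sg)$. So $\la\mathcal R_j,Z_j\ra=O(\sg^{-1}\log\sg)$, by Lemma \ref{A1}(iii) and \eqref{rates}. This proves \eqref{diag}.

In case $(\mathrm B_1)$, we have $\varrho\le C\mu$ for large $\sg$. Whenever this bound holds, \eqref{ode}, \eqref{off}, \eqref{diag} and Proposition \ref{toda} give
\begin{equation}\label{ode1}
n'=\lambda n+\sg^{-\lambda/\al}\mathbb Mn+O\big((D+\sg^{-\lambda/\al-\delta})N\big),\qquad \mathbb M=-c_1^2(2\al A)^{-\lambda/\al}\mathbb J .
\end{equation}
Conjugation by $\mathrm{diag}((-1)^j)$ changes $\mathbb J$ into $-\mathbb J$. Also,
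\[
c_1^2=\frac{4^\lambda}{\int_{-1}^1y^2(1-y^2)^{\lambda-1}dy}=\frac{\al(\al-1)A}{2(2\al+1)}.
\]
Comparing with \eqref{Lam}, we see that the largest eigenvalue of $\mathbb M$ is $\Lambda/\al$.

We apply this to $v=u^\perp$, as Proposition \ref{rot} allows. In both cases $(\mathrm A_1)$ and $(\mathrm B_1)$, using \eqref{rates}, we obtain
\[
\log[v]\le\lambda\sg+(\Lambda+o(1))\sg^{1/\al}.
\]
Let $\mathcal M^*(s)$ be the supremum of $|v|$ on the part of $\Omega$ on or below $\Sigma_s$. It is finite by Lemma \ref{space}. Split the integral in \eqref{duh} at $\sg=s+\log^2s$. Beyond that time $|\xi|\ge\sg-s$, so the integral of $V$ there is $o(1)$, by \eqref{Vdec}. Thus
\[
\mathcal M^*(s)\le C+Cs\sup_{0\le\sg\le s+\log^2s}[v]+o(1)\mathcal M^*(s).
\]
This proves Theorem \ref{th2} for $p<3$.

\subsection{The case $p\ge3$}

Now $\al\le1$, $\theta=1$, $m=0$ and $v=u^\perp$. If $z(0)=0$, then
\[
\int_0^l\Big(|z'|^2-\frac{2|z|^2}{\cosh^2}\Big)=\int_0^l\tanh^2\Big|\Big(\frac z{\tanh}\Big)'\Big|^2+\frac{|z(l)|^2}{\sinh l\cosh l}\ge0 .
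\]
Apply this on both halves of each $I_j$. For any interval $I$ containing the $\zeta_j$, we get
\begin{equation}\label{hardy}
\int_IV_*|z|^2\le\frac{\al(\al+1)}2\int_I|z'|^2\qquad\text{if }z(\zeta_1)=\dots=z(\zeta_k)=0 .
\end{equation}

\textbf{Step 1: A subexponential bound.}
By \eqref{hardy}, $H_*=-\partial_\xi^2-V_*$ has at most $k$ negative eigenvalues. The $\psi_j$ are orthonormal up to $O(\sg^{-1/2})$, and $\|(H_*+\al^2)\psi_j\|\le C\sg^{-1/2}$. Hence the negative spectral projection of $H_*$ is $\PP+O(\sg^{-1/2})$, and $H\ge-C\sg^{-1/2}$. On $[\sg_1,2\sg_1]$, use \eqref{dY} with $\gamma=\sg_1^{-1/6}$. We have $c\gamma^2\tilde Y^2\le Y^2\le C\tilde Y^2$, and $[v]\le C\tilde Y$ by Proposition \ref{rot}. Therefore $(Y^2)'\le C\gamma Y^2$. Iterating over dyadic intervals,
\begin{equation}\label{sub}
[v]\le C\exp(C\sg^{5/6}).
\end{equation}

\textbf{Step 2: Time windows.}
Let $\eta>0$ be small. Set
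\[
W_0=e^{-\sg^{\eta/2}}\ \text{ if }p>3,\qquad W_0=e^{-b_0\log^2\sg}\ \text{ if }p=3,\quad\text{where }0<b_0<\tfrac{k(k^2-1)}{18}.
\]
Let $W=W_0+\epsilon\exp(\sg^{7/8})$, with $0<\epsilon<1$. No constant below depends on $\epsilon$. Note that $W/W_0$ is increasing. To a time $\sg_1$ we associate $\ell=\sg_1^{1/10}$, $R=\sg_1^\eta$, $V^\circ=V_*(\cdot,\sg_1)$ and
\[
\|z\|_{i,\xi}^2=\frac1\ell\int_{|\sg-\sg_1|<i\ell}\big(|z|^2+|z_\sg|^2+|z_\xi|^2\big)(\xi,\sg)\,d\sg .
\]
Writing $v_L=u_L^\perp$, we have from \eqref{duh}
\begin{equation}\label{char}
(\partial_\sg\pm\partial_\xi)(v-v_L)(\xi,\sg)=\int_0^\sg(Vv)(\xi\pm r,\sg-r)\,dr .
\end{equation}
By \eqref{sub} and \eqref{char}, the number $\Xi=1+\sup_{\sg_1\ge1}\|v\|_{1,0}/W(\sg_1)$ is finite. Put $\M=\Xi W(\sg_1)$. We write $\lesssim$ for an inequality up to a factor $CR^{C}$, with an exponent independent of $\eta$. Our goal is to show that for large $\sg_1$,
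\begin{equation}\label{goal}
\|v\|_{1,0}\lesssim\ell^{-1/2}\M .
\end{equation}
For $|\sg-\sg_1|\le6\ell$, the weight $W(\sg)$ is comparable to $W(\sg_1)$, and $|V-V^\circ|\le C\ell\sg_1^{-1/2}\le C/\ell$.

We use a sideways energy estimate, as in one-dimensional control theory \cite{Zu}. Suppose that $z_{\sg\sg}-z_{\xi\xi}=\mathcal Vz+h$, with $\mathcal V=V$ or $V^\circ$. Then, for $|\xi|,|\xi_0|\le R$ and $i\le4$,
\begin{equation}\label{side}
\|z\|_{i,\xi}\lesssim\|z\|_{i+1,\xi_0}+\Big(\frac1\ell\int_{|\sg-\sg_1|<(i+1)\ell}\int_{-R}^R|h|^2\Big)^{1/2}.
\end{equation}
To see this, let $\varphi(\xi)=(1+\dd(\xi,\sg_1))^{-1}$, so that $\mathcal V+|\varphi'|\le C\varphi^2$. Let $F(\xi)^2$ be the integral of $|z_\sg|^2+|z_\xi|^2+\varphi^2|z|^2$ over a time interval whose ends move inwards at unit speed as $\xi$ leaves $\xi_0$. The derivative of $F$ in that direction is at most $C\varphi F+\|h(\xi,\cdot)\|_{L^2}$. Since $\int_{-R}^R\varphi\le C\log R$, Gronwall's lemma gives \eqref{side}. In particular,
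\begin{equation}\label{loc}
\|v\|_{4,\xi}\lesssim\M\qquad(|\xi|\le R).
\end{equation}

\textbf{Step 3: The far field.}
For $\eta$ small, \eqref{loc} gives $|v(\xi,\sg)|\le C\sg\Xi W(\sg)$ when $|\xi|\le\sg^\eta$. By \eqref{Vdec},
\[
\|Vv\|_{L^1}\le C\sg\Xi W+Ce^{-\sg^\eta/2}\|v\|_{L^\infty}.
\]
Also, $\|v\|_{L^\infty}\le C+\int_0^\sg\|Vv\|_{L^1}$ by \eqref{duh}. Gronwall's lemma yields
\begin{equation}\label{far}
\sup_{\sg'\le\sg}\|v(\sg')\|_{L^\infty}\le C\sg^2\Xi W/W_0,\qquad \|Vv\|_{L^1}\le C\sg\Xi W .
\end{equation}
Combining this with \eqref{Vdec} and \eqref{char}, we get, for $\pm\xi\ge R$ and $|\sg-\sg_1|\le4\ell$,
\begin{equation}\label{inc}
|v|\le\M e^{|\xi|/4},\qquad |(\partial_\sg\pm\partial_\xi)(v-v_L)|\le\M e^{-|\xi|/2}.
\end{equation}
In the same region, $(\partial_\sg\pm\partial_\xi)v_L$ is $O(e^{-\sg_1/3})$ in $L^1\cap L^2$ on horizontal and vertical lines, by the explicit form of $u_L$. So the incoming waves are negligible.

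\textbf{Step 4: The solution is almost static.}
We have
\[
\partial_\sg\big(|v_\sg|^2+|v_\xi|^2-V^\circ|v|^2\big)=\tfrac12\partial_\xi\big(|v_\sg+v_\xi|^2-|v_\sg-v_\xi|^2\big)+2(V-V^\circ)v\cdot v_\sg .
\]
Integrate over $|\xi|\le R$ against a cutoff in time at scale $\ell$. By \eqref{loc} and Step 3,
\begin{equation}\label{flux}
\frac1\ell\int_{|\sg-\sg_1|<3\ell}\big(|v_\sg|^2+|v_\xi|^2\big)(\pm R,\sg)\,d\sg\lesssim\frac{\M^2}\ell .
\end{equation}
Let $\bar v(\sg)$ be the convolution of $v(R,\cdot)$ with a fixed mollifier. By \eqref{flux}, the functions $\bar v'$, $\bar v''$ and $\bar v-v(R,\cdot)$ have quadratic mean $\lesssim\ell^{-1/2}\M$ on $|\sg-\sg_1|<2\ell$.

If $p>3$, let $\Theta^\circ$ solve $(\Theta^\circ)''+V^\circ\Theta^\circ=0$, with $\Theta^\circ(R)=1$ and $(\Theta^\circ)'(R)=0$. By \eqref{side}, $|\Theta^\circ|+|(\Theta^\circ)'|\lesssim1$ on $[-R,R]$. If $p=3$, let
\[
\Theta(\xi,\sg)=\prod_j\tanh(\xi-\zeta_j(\sg)),\qquad \Theta^\circ=\Theta(\cdot,\sg_1).
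\]
Then $\Theta^\circ$ satisfies the same three conditions up to $O(1/\sg_1)$. In both cases, \eqref{side} with $\xi_0=R$ gives
\begin{equation}\label{static}
\|v-\bar v\,\Theta^\circ\|_{1,\xi}\lesssim\ell^{-1/2}\M\qquad(|\xi|\le R).
\end{equation}
Call a function of $\sg$ \emph{small} if its quadratic mean on $|\sg-\sg_1|<\ell$ is $\lesssim\ell^{-1/2}\M$. To prove \eqref{goal}, it remains to show that $\bar v$ is small.

\textbf{Step 5: The case $p>3$.}
Consider $-\partial_\xi^2-V^\circ$ on $(-R,R)$, with Neumann conditions. Its first $k$ eigenvalues are below $-\al^2/2$, as the test functions $\psi_j$ show. Since $\al(\al+1)<2$, the others are above $c/R^2$, by \eqref{hardy} and the min-max principle. Its inverse therefore has norm $O(R^2)$ from $(H^1)^*$ to $H^1$. Applying this to $\Theta^\circ$, we get $1=\Theta^\circ(R)\lesssim|(\Theta^\circ)'(-R)|$. By \eqref{flux} and \eqref{static} at $\xi=-R$, the function $\bar v\,(\Theta^\circ)'(-R)$ is small. Hence $\bar v$ is small.

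\textbf{Step 6: The case $p=3$.}
Here each well has a resonance at zero, and the decay comes from the alternation of signs. We have $\al=1$, $c_Q^2=8$ and $A=6$. Also $c/\sg\le J\le CD$, and $\|\ve\|_{H^1}\le CD$ by \eqref{eps}. Moreover,
\[
\Theta_{\xi\xi}+V\Theta=\Big(2\sum_{j<l}\omega_j\cdot\omega_l\,Q_jQ_l+2K\cdot\ve+|\ve|^2\Big)\Theta+O(P_1^2P_2^2).
\]
So this function is $O(D)$ uniformly, and the same holds for $\Theta_\sg$. We have $\int Q_jQ_{j+1}\Theta^2=8J_j\log\sg+O(J)$ and $J_j=\frac{j(k-j)}{12\sg}(1+O(\sg^{-\delta}))$. Therefore
\begin{equation}\label{Gam}
\Gamma:=\int\Theta(\Theta_{\xi\xi}+V\Theta)=-\frac{2k(k^2-1)}9\,\frac{\log\sg}\sg+O(D).
\end{equation}
By \eqref{char}, $v_\sg$ and $v_\xi$ are integrable in $\xi$. Let $\mathcal A=\int v_\sg\Theta\,d\xi$. The contribution of $[-R,R]$ to $\mathcal A$ is small, by \eqref{static}. Next,
\[
\int_R^\infty v_\sg\Theta=(v\Theta)(R)+\int_R^\infty\big((v_\sg+v_\xi)\Theta+v\Theta_\xi\big).
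\]
By Step 3 and \eqref{static}, this differs from $\bar v$ by a small function. The same is true on $(-\infty,-R)$. So $\mathcal A-2\bar v$ is small. As $\Theta-\Theta^\circ=O(1/\ell)$, the functions $v-\frac12\mathcal A\Theta$ and $v_\sg$ are small for each $|\xi|\le R$. Consequently
\[
\mathcal A'=\int v(\Theta_{\xi\xi}+V\Theta)+\int v_\sg\Theta_\sg=\tfrac12\Gamma\mathcal A+D\,\mathsf e,
\]
where $\mathsf e$ is small on every late window. Here the region $|\xi|>R$ contributes $O(e^{-R/5}\M)$, by Step 3 and the same integration by parts. Covering $[\sg_1/2,\sg_1]$ by windows, and using \eqref{rates} and the Cauchy--Schwarz inequality, we get
\[
\int_{\sg_1/2}^{\sg_1}D|\mathsf e|/W\lesssim\ell^{-1/2}\Xi .
\]
By \eqref{Gam}, \eqref{rates} and the choice of $b_0$, for $\sg\ge\sg'$ large,
\[
\exp\Big(\frac12\int_{\sg'}^\sg\Gamma\Big)\le C\frac{\sg'}\sg\frac{W_0(\sg)}{W_0(\sg')}\le C\frac{\sg'}\sg\frac{W(\sg)}{W(\sg')} .
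\]
Duhamel's formula and a dyadic summation now give $|\mathcal A(\sg_1)|\lesssim\ell^{-1/2}\M$ for all large $\sg_1$. Hence $\bar v$ is small.

\textbf{Step 7: Conclusion.}
We have proved \eqref{goal}. For $\eta$ small, it gives $\Xi\le C+\Xi/2$. Letting $\epsilon\to0$ in \eqref{far} and \eqref{loc}, we find that $\|Vv\|_{L^1}\le C\sg W_0$ and $v(0,\sg)\to0$.

On $\Sigma_s$ we have $a,b\le2e^{-s}$, so $v_L$ is within $Ce^{-s/2}$ of its value at the vertex. A point of $\Omega$ outside the past of a given point of $\Sigma_s$ satisfies $e^{-2\sg}=ab\le4e^{-s}$. By \eqref{duh}, there is therefore $v_\infty\in X$ such that
\[
\sup_{\Sigma_s}|v-v_\infty|\le Ce^{-s/2}+C\int_{s/2-1}^\infty\sg W_0\,d\sg .
\]
Since $v(0,\sg)\to0$, we have $v_\infty=0$. Boundedness in all of $\mathcal C$ follows from Lemma \ref{space}. The proof of Theorem \ref{th2} is complete. \qed

\section{Construction of a solution with the largest transverse part}\label{s6}

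We now prove Theorem \ref{th3}. It is enough to take $X=\R^2$. We use two published results:\\
- for every $k\ge2$, there is a real solution $u_*$ with a characteristic point carrying $k$ solitons, so that $E(w,\partial_sw)\to kE(\kappa_0,0)$ \cite{CZ};\\
- at a non-characteristic point of a complex solution with data in $H^1\times L^2$, $E(w,\partial_sw)\to E(\kappa_0,0)$ \cite{A} (see also the introduction of \cite{AJZ}).

We apply the previous sections to $u_*$, and $V$ now denotes its potential. Let $\lambda=\al-1>0$. Let $\chi$ be a cutoff equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$.

\textbf{Step 1: A linear solution.}
The eigenvalue $\Lambda/\al$ of the Jacobi matrix $\mathbb M$ is simple. Let $\mathbf e$ be a unit eigenvector. For $\sg_0$ large and a unit vector $(\beta_0,\dots,\beta_k)$, solve \eqref{lin} with
\[
(v,v_\sg)(\sg_0)=\chi(\xi/\sg_0)\sum_{j=1}^k\big(\beta_0\mathbf e_j(1,\lambda)\psi_j^1+\beta_j(1,\al)\psi_j^0\big).
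\]
Given $\sg'>\sg_0$, we can choose $\beta$ so that the $k$ linear conditions $n^{0,+}(\sg')=0$ hold. By Lemma \ref{alt} with $m=0$, we then have $N\le Y$ on $[\sg_0,\sg']$. Letting $\sg'\to\infty$ and extracting a limit of $\beta$, we get a solution $v_*$ satisfying $(\mathrm A_0)$.

Now take $m=1$. The bound on $n^{0,+}$ forces $|\beta_j|\le C\mu(\sg_0)$ for $j\ge1$. So at time $\sg_0$ we have $\varrho\le C\mu$ and $n=\pm2\lambda\mathbf e+O(\mu)$. Hence $\varrho\le C\mu$ and \eqref{ode1} hold on $[\sg_0,\infty)$, with constants independent of $\sg_0$. Let $\varkappa=|n-(n\cdot\mathbf e)\mathbf e|/|n\cdot\mathbf e|$. As long as $\varkappa\le1$, the spectral gap of $\mathbb M$ and Young's inequality give
\[
\varkappa'\le-c\sg^{-\lambda/\al}\varkappa+C\sg^{-\lambda/\al-\delta}+C\sg^{\lambda/\al+\delta}D^2 .
\]
For $\delta$ small, the last term is integrable, by \eqref{rates}. So $\varkappa<1$ for all time if $\sg_0$ is large. Projecting \eqref{ode1} on $\mathbf e$, we get $\log N=\lambda\sg+(\Lambda+o(1))\sg^{1/\al}$.

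Given $s$ large, choose $j$ with $|n_j(s)|\ge N(s)/\sqrt k$. The curve $\xi=\zeta_j(\sg)+1$ meets $\Sigma_s$ at a time $\sg\in[s,s+C\log s]$. By \eqref{ode1}, $e^{-\lambda(\sg-s)}n(\sg)=n(s)+o(N(s))$. Moreover, $2\lambda v_*=\sum_ln_l\psi_l+o(N)$ uniformly. Therefore
\begin{equation}\label{low}
\log\sup_{\Sigma_s\cap\{\sg\le s+C\log s\}}|v_*|\ge\lambda s+(\Lambda+o(1))s^{1/\al}.
\end{equation}

\textbf{Step 2: A right inverse.}
Let $\mathsf D=\mathrm{diag}(p,1)$. Choose $\gamma\in((\lambda-\theta)_+,\lambda)$ such that $-\gamma^2$ is not in the spectrum of $-\partial_\xi^2-\mathsf DQ^{p-1}$. For $\sg_1$ large, we construct a linear map $h\mapsto z$ on $[\sg_1,\infty)$ such that $(z,z_\sg)(\sg_1)$ has compact support and
\[
z_{\sg\sg}-z_{\xi\xi}-\mathsf DVz=h,\qquad \sup e^{-\gamma\sg}[z]\le C\sup e^{-\gamma\sg}\|h\|,
\]
with $C$ independent of $\sg_1$.

By Lemma \ref{A2}(iii), $-\gamma^2$ stays away from the spectrum of $H_{\sg'}=-\partial_\xi^2-\mathsf DV_*(\sg')$. Define $G_{\sg'}(r)$ by the spectral theorem. On the part $H_{\sg'}>-\gamma^2$, it is $1_{r>0}\sin(r\sqrt{H_{\sg'}})/\sqrt{H_{\sg'}}$. On an eigenspace with eigenvalue $-q^2<-\gamma^2$, $q>0$, it is $-e^{-q|r|}/(2q)$. This is a fundamental solution of $\partial_r^2+H_{\sg'}$, and $(G_{\sg'},\partial_rG_{\sg'})$ has norm at most $Ce^{\gamma r-c|r|}$ from $L^2$ to $H^1\times L^2$.

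Suppose that $\|h\|\le e^{\gamma\sg}$, and let $z_1=\int_{\sg_1}^\infty G_{\sg'}(\sg-\sg')h(\sg')\,d\sg'$. As $\sg_1\to\infty$, we have $\|V(\sg)-V_*(\sg')\|_{L^\infty}\le o(1)(1+|\sg-\sg'|)$. So $z_1$ solves the equation up to $o(1)e^{\gamma\sg}$. Let $z_2$ be the free wave with data $(1-\chi(\xi/\sg_1))(z_1,\partial_\sg z_1)(\sg_1)$. Then $[z_2]\le C(1+\sg-\sg_1)e^{\gamma\sg_1}$, and $z_2$ vanishes on $|\xi|\le\sg_1/8$ until time $9\sg_1/8$. By \eqref{Vdec}, $\|Vz_2\|\le o(1)e^{\gamma\sg}$. Thus $h\mapsto z_1-z_2$ is a right inverse up to an error of norm $o(1)$, which a Neumann series removes.

\textbf{Step 3: The nonlinear solution.}
We look for $u=(u_*,v_*)+z$ solving $u_{\sg\sg}-u_{\xi\xi}=1_\Omega e^{\al\sg}f(e^{-\al\sg}u)$ for $\sg\ge\sg_1$. This is the equation of Step 2, where $h$ is the Taylor remainder of the nonlinearity at $(u_*,0)$. The differential $f'$ is locally $\theta$-H\"older. So, when $[z]\le e^{\gamma\sg}$,
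\[
\|h\|\le Ce^{-\theta\al\sg}([v_*]+[z])^{1+\theta}\le e^{(\lambda-\theta+o(1))\sg},
\]
and the Lipschitz constant of $h$ with respect to $z$ is $e^{(-\theta+o(1))\sg}$. For $\sg_1$ large, the contraction principle gives a solution with $[z]\le e^{\gamma\sg}$.

Extend $u$ by $(u_*,0)$ for $\sg<\sg_1$. The jump of the data at $\sg_1$ has compact support. So for $\sg\ge\sg_1$, $u$ satisfies \eqref{duh} with its own potential, and with a bounded free part $\tilde\phi_+(a)+\tilde\phi_-(b)$, where $\tilde\phi_\pm\in H^1(0,2)$. Moreover, $e^{-\al\sg}(u-(u_*,0))\to0$ uniformly. The proof of Lemma \ref{space} needs nothing more, and shows that $u$ is bounded in $\mathcal C\cap\{t\le t_1\}$ for all $t_1<1$. Take $1-t_1<e^{-\sg_1}$. Then $u$ solves \eqref{equ} in $\mathcal C\cap\{t\ge t_1\}$, and Duhamel's formula shows that $(u,\partial_tu)(t_1)\in H^1\times L^2(t_1-1,1-t_1)$.

Extend these data to $H^1\times L^2(\R)$, and solve \eqref{equ} from time $t_1$. The new solution equals $u$ in the cone. It is unbounded near the vertex, so $T(0)=1$. Since $e^{-\al\sg}(u-(u_*,0))\to0$, its decomposition in Proposition \ref{dec} has $k$ solitons, and $\omega=\pm(1,0)$. By Section \ref{s43}, its energy tends to $kE(\kappa_0,0)$. So $0$ is a characteristic point, by \cite{A}. Finally, $u^\perp=(0,v_*)+O(e^{\gamma\sg})$ with $\gamma<\lambda$. Theorem \ref{th3} follows from \eqref{low} and Theorem \ref{th2}. \qed

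\appendix
\section{Estimates on sums of solitons}\label{app}

We use the notation of Sections \ref{s3} and \ref{s51}, and assume that $J$ and $\|\ve\|_{H^1}$ are small.

\begin{lemma}[Interaction integrals]\label{A1}
(i) We have $P_2\le CP_1$ and $P_1P_2\le CJ$. For $\beta,q>0$, there is $\delta>0$ such that
\[
\int P_1^\beta P_2^q\le CJ^{\frac q2+\delta},\quad \int P_1^{1+\beta}P_2\le CJ,\quad \int P_1P_2^p\le CJ^{1+\delta},\quad \int P_1P_2\le CJ|\log J| .
\]
(ii) For $i\in\{0,1\}$ with $i<\al$, as $L\to\infty$,
\[
\int Q^{p-1}\psi^i\,\psi^i(\cdot\pm L)=(-1)^i2\lambda_ic_i^2e^{-\lambda_iL}+O(e^{-(\lambda_i+1)L}),
\]
and this expansion can be differentiated in $L$.

\noindent(iii) $\int Q_j|\mathcal R_j|\le C(J^{1+\delta}+\|\ve\|^2)$.
\end{lemma}
\begin{proof}
(i) Use $Q_jQ_l\le Ce^{-\al|\zeta_j-\zeta_l|}$, $\int P_1^\beta\le C$, and $P_2^q\le C(P_1P_2)^{q/2+\delta}P_1^{-2\delta}$ for $2\delta<\min(q,\beta)$. For the third integral, note that $P_1P_2^p\le CJ(P_1P_2)^{(p-1)/2}$. The last bound is a direct computation.

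(ii) We have $|\psi^i-c_ie^{-\lambda_i\xi}|\le Ce^{-(\lambda_i+1)\xi}$ on $\R$, and likewise for the derivative. Integrating by parts,
\[
\int Q^{p-1}\psi^ie^{-\lambda_i\xi}=\int\big(\lambda_i^2\psi^i-(\psi^i)''\big)e^{-\lambda_i\xi}=(-1)^i2\lambda_ic_i .
\]

(iii) On $I_j$, we have $|U-\omega_jQ_j|\le P_2+|\ve|$, and Taylor's formula gives
\[
Q_j|\mathcal R_j|\le CP_1^\theta(P_2+|\ve|)^2+P_1P_2^p .
\]
On $I_l$ with $l\ne j$, we have $Q_j\le P_2$. Comparing $f(U)$ with $f(\omega_lQ_l)$ gives
\[
Q_j|\mathcal R_j|\le CP_2(P_1+|\ve|)^{p-1}(P_2+|\ve|)+CP_2^p(P_1+|\ve|).
\]
Distinguishing whether $|\ve|\le P_2$ or not, both bounds are at most $C(P_1^\theta P_2^2+P_1P_2^p+|\ve|^2)$. We conclude by (i).
\end{proof}

\begin{lemma}[Localization]\label{A2}
The following hold as $J\to0$.\\
(i) Under the orthogonality conditions in \eqref{orth}, $\|S''(K)\ve\|_{H^{-1}}\ge c\|\ve\|_{H^1}$.\\
(ii) The operator $H$ of Section \ref{s51} satisfies $H\ge-(\lambda-1)_+^2-o(1)$.\\
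(iii) For $q\in\{1,p\}$, the spectrum of $-\partial_\xi^2-qV_*$ lies within $o(1)$ of that of $-\partial_\xi^2-qQ^{p-1}$.
\end{lemma}
\begin{proof}
For one soliton, (i) and (ii) follow from the description of the kernels of $L_\pm$ and of the P\"oschl--Teller spectrum, applied to each coordinate in an orthonormal basis of $X$. The case $k=0$ of (i) is trivial.

For $k\ge2$, let $L=\min_j(\zeta_{j+1}-\zeta_j)$. Choose $\chi_j$ with $\sum\chi_j^2=1$, $\chi_j=1$ on $\{|\xi-\zeta_j|\le L/3\}$, and $|\chi_j'|+|\chi_j''|\le C/L$. The commutator of $\chi_j$ with $\partial_\xi^2$ is $o(1)$ from $H^1$ to $L^2$, and $\sum_j\|\chi_jz\|^2_{H^{\pm1}}=(1+o(1))\|z\|^2_{H^{\pm1}}$. On the support of $\chi_j$, each potential differs from that of the $j$-th soliton by $o(1)$. The pairings of $\chi_jz$ with $Q_j$, $Q_j'$ and $\psi_j^i$ differ from those of $z$ by $o(\|z\|)$. Applying the one-soliton bounds to $\chi_jz$ and summing over $j$ gives (i) and (ii).

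For (iii), only negative eigenvalues matter. If $z$ is a normalized eigenfunction, some $\chi_jz$ has norm at least $k^{-1/2}$, and it solves the one-soliton eigenvalue equation up to $o(1)$.
\end{proof}

\end{document}
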